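\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newcommand{\WP}{\mathcal{W}_{\rm P}}
\newcommand{\WS}{\mathcal{W}_{\rm S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hWP}{\widehat{\mathcal{W}}_{\rm P}}
\newcommand{\hWS}{\widehat{\mathcal{W}}_{\rm S}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\hp}{\widehat{\pi}}
\newcommand{\ka}{\underline{\kappa}}
\newcommand{\hk}{\widehat{\underline{\kappa}}}
\newcommand{\ws}{\underline{\kappa}^{\rm ws}}
\newcommand{\one}{\underline{1}}
\newcommand{\zero}{\underline{0}}

\begin{document}

\title{A Short Proof of the Structure of Optimal Cognitive Access
under Primary Retransmissions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cognitive user that shares a channel with a retransmitting primary user
must decide which transmissions of each primary packet to interfere with.
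Levorato, Mitra and Zorzi showed that, if secondary reception is unaffected
by the primary signal, the optimal choice is to interfere with the first
ones. In this paper, a short and self-contained proof of their theorem is
given. It rests on two observations: (i) the two throughputs and the idle
probability of the primary user satisfy a linear identity; (ii) a threshold
policy that meets the constraint with equality leaves the primary user idle
no more often than any other admissible policy. Constraints on throughput
loss and on packet failure probability are covered by the same argument,
which also settles uniqueness. The method further shows that the structure
survives moderate interference at the secondary receiver and that, under the
throughput constraint, it reverses beyond an explicit level.
\end{abstract}

\section{Introduction}

When a primary user protects its packets by retransmission, interference
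from a secondary user has a lasting effect. A failed attempt triggers
another one, so the secondary user changes the very pattern of channel
occupation that it is trying to exploit. Levorato, Mitra and
Zorzi~\cite{lmz} modeled this interaction as a constrained Markov decision
process. Their main result~\cite[Theorem~5]{lmz} concerns the Z-interference
channel, in which the primary signal does not impair secondary reception. It
states that the optimal secondary user always transmits during the first
attempts of a primary packet, randomizes in at most one attempt, and is
silent afterwards.

The proof in~\cite{lmz} has several stages. Two monotonicity theorems are
obtained by differentiating the throughputs, and two exchange theorems by a
long comparison of rational functions. These are combined with a bound on the
number of randomized states~\cite{ross} in a case-by-case procedure that
moves transmission probability toward the earlier attempts. For a constraint
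on the failure probability, the exchange theorems are proved again. We are
not aware of another proof.

Later work has mostly enriched the model. In~\cite{qos}, several
retransmission processes are optimized jointly through a linear fractional
program. In~\cite{bic}, Michelusi \emph{et al.} let the secondary receiver
cancel the primary signal and rank the states by an access efficiency.
In~\cite{cd}, Michelusi finds the optimal access policy under chain decoding.
The primary user in~\cite{bic,cd} is backlogged, and both papers exploit the
fact that its throughput is then an affine function of the secondary access
rate. In the model of~\cite{lmz} this fails, because the primary user is idle
for a fraction of time that depends on the policy.

The contribution of this paper is a direct proof of the theorem
of~\cite{lmz}. We restore the affine relation of~\cite{bic,cd} by adding one
term, the idle probability. We then control this term by looking at the ratio
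of two steady-state distributions, which first decreases and then increases
along the chain. Comparing distributions through their ratio is a classical
device in the theory of stochastic orders~\cite{ss}, although no result of
that theory is needed. The proof uses no derivatives, no linear programming
and no iterative improvement of policies. It consists of the few lines
following Theorem~\ref{struct} and of Appendices~\ref{appid}
and~\ref{appcmp}.

Section~\ref{net} recalls the network, and Section~\ref{chain} sets up the
optimization problem. The structure theorem is proved in Section~\ref{zch}.
Section~\ref{gen} applies the same tools to mutual interference, for
which~\cite{lmz} gives no structure theorem. Section~\ref{num} works out an
example, and Section~\ref{concl} concludes.

\section{Network Description}
\label{net}

The model is that of~\cite{lmz}. Time is slotted, and a packet occupies one
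slot. The primary source repeats a packet in consecutive slots until it is
delivered or has been sent $T\geq1$ times, in which case an undelivered
packet is discarded. In a slot with no pending retransmission, it starts a
new packet with probability $\alpha\in(0,1)$ and is idle otherwise. The
secondary source is backlogged and sends each packet once.

A primary transmission fails with probability $\rho>0$ if the secondary
source is silent, and with probability $\rho^*\geq\rho$ if it transmits. We
write $c=\rho^*-\rho$. A secondary transmission fails with probability
$\nu<1$ if the primary source is idle, and with probability
$\nu^*=\nu+(1-\nu)\lambda_S$ otherwise, where $0\leq\lambda_S\leq1$. Given
which sources transmit, the outcomes in a slot are independent of the past.
The Z-interference channel is the case $\nu^*=\nu$, \emph{i.e.},
$\lambda_S=0$.

\section{Markov Chain and Optimization Problem}
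\label{chain}

The state is $\theta=0$ when the primary source is idle, and
$\theta\in\{1,\ldots,T\}$ during the $\theta$-th attempt of a packet. A
policy is a vector $\ka=[\kappa_0,\ldots,\kappa_T]\in[0,1]^{T+1}$, where
$\kappa_\theta$ is the probability that the secondary source transmits in
state $\theta$. As in~\cite{lmz}, nothing is lost by considering only such
stationary policies; the standard argument is included in
Appendix~\ref{apphist}.

Attempt $\theta$ fails with probability
$\rho_\theta=\rho+c\kappa_\theta>0$. A failure in a state $1\leq\theta<T$
leads to state $\theta+1$. On every other occasion, the chain moves to state
$1$ with probability $\alpha$ and to state $0$ with probability $1-\alpha$.
Let $\pi_0,\ldots,\pi_T$ be the steady-state distribution, and let
$\pi_{T+1}=\rho_T\pi_T$ be the rate at which packets are discarded. Then
\begin{gather}
(1-\alpha)\pi_1=\alpha\pi_0,\qquad
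\pi_{\theta+1}=\rho_\theta\pi_\theta\quad(1\leq\theta\leq T),\label{bal}\\
\pi_0+\pi_1+\cdots+\pi_T=1.\label{norm}
\end{gather}
These equations have a unique solution, which is positive and continuous in
$\ka$.

The throughput and the packet failure probability of the primary source are
\begin{align}
\WP&=\sum_{\theta=1}^T(1-\rho_\theta)\pi_\theta=\pi_1-\pi_{T+1},\label{wp}\\
\F&=\prod_{\theta=1}^T\rho_\theta=\frac{\pi_{T+1}}{\pi_1}.\label{fp}
\end{align}
The secondary throughput, divided by the constant $1-\nu$, is
\begin{equation}
\WS=\kappa_0\pi_0+(1-\lambda_S)\sum_{\theta=1}^T\kappa_\theta\pi_\theta.
\label{wsec}
\end{equation}

The problem is to maximize $\WS$ subject to one of the constraints
\begin{equation}
\WP\geq w\qquad\text{or}\qquad\F\leq f.\label{con}
\end{equation}
Here $w=\WP(\zero)-\sigma$, where $\sigma\geq0$ is the tolerated throughput
loss, and $f\geq\F(\zero)=\rho^T$. A policy satisfying the chosen constraint
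is \emph{admissible}. In particular, the white space policy
$\ws=[1,0,\ldots,0]$ is admissible.

The entry $\kappa_0$ does not appear in~\eqref{bal}--\eqref{fp}, and $\WS$ is
strictly increasing in it. Every optimal policy therefore has $\kappa_0=1$,
and we impose this on all policies from now on.

\section{Optimal Strategy for the Z-Interference Channel}
\label{zch}

\subsection{Structure of the Optimal Policy}

A \emph{threshold policy} is a policy of the form
\begin{equation}
[\one_{N_1},\ \kappa_{N_1},\ \zero_{T-N_1}],
\quad 1\leq N_1\leq T,\quad 0\leq\kappa_{N_1}\leq1,\label{thr}
\end{equation}
where the subscripts of $\one$ and $\zero$ are lengths. The all-ones policy
$\one$ is an example.

We say that $\hk$ \emph{precedes} $\ka$ if, for some $N\in\{1,\ldots,T\}$,
\begin{equation}
\widehat\kappa_\theta\geq\kappa_\theta\ \text{ for }\theta<N,\qquad
\widehat\kappa_\theta\leq\kappa_\theta\ \text{ for }\theta>N.\label{prec}
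\end{equation}
A threshold policy precedes every policy, with $N=N_1$. Quantities computed
under $\hk$ carry a hat, and those computed under $\ka$ are unmarked.

The structure follows from two statements, proved in Appendices~\ref{appid}
and~\ref{appcmp}.

\begin{theorem}
\label{id}
If $\nu^*=\nu$, every policy satisfies
\begin{equation}
c\,\WS=(1-\rho)-\WP-(1-\rho^*)\,\pi_0.\label{ident}
\end{equation}
\end{theorem}

\begin{theorem}
\label{cmp}
Let $c>0$ and let $\hk$ precede $\ka$. If $\WP\geq\hWP$ or $\F\leq\hF$, then
\begin{equation}
\pi_0\geq\hp_0\qquad\text{and}\qquad\WP\geq\hWP,\label{two}
\end{equation}
and both are equalities only if $\ka=\hk$.
\end{theorem}

Theorem~\ref{id} says that, for a given primary throughput, the secondary
source wants the primary source to be idle as rarely as possible.
Theorem~\ref{cmp} says that early interference achieves this. Together they
give the theorem of~\cite{lmz}, for both constraints at once.

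\begin{theorem}
\label{struct}
Let $\nu^*=\nu$, and impose either constraint in~\eqref{con}. If $\one$ is
admissible, it is the unique optimal policy. Otherwise, some threshold policy
meets the constraint with equality, and any such policy is optimal. If
$\rho^*<1$, it is the unique optimal policy.
\end{theorem}

\begin{proof}
The first claim holds because $\WS\leq1$, with equality only for $\one$.

Suppose that $\one$ is not admissible. Then $c>0$, since otherwise $\WP$ and
$\F$ would not depend on the policy. Starting from $\ws$, raise $\kappa_1$
from $0$ to $1$, then $\kappa_2$, and so on. This is a continuous path of
threshold policies from an admissible policy to an inadmissible one, so it
contains a policy that meets the constraint with equality.

Let $\hk$ be any threshold policy with this property, and let $\ka$ be
admissible. Then $\WP\geq\hWP$ or $\F\leq\hF$, according to the constraint.
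Theorems~\ref{id} and~\ref{cmp} give
\begin{equation}
c\,(\hWS-\WS)=(\WP-\hWP)+(1-\rho^*)(\pi_0-\hp_0)\geq0.\label{gap}
\end{equation}
If $\rho^*<1$, equality requires equality in both parts of~\eqref{two}, and
hence $\ka=\hk$.
\end{proof}

\subsection{Remarks on Uniqueness and Exchange}

It remains to describe uniqueness when $\rho^*=1$ and $\one$ is not
admissible. By~\eqref{gap}, an admissible policy is then optimal exactly when
$\WP=\hWP$.

Under the failure probability constraint, the optimum is still unique.
Indeed, $\WP=\pi_1(1-\F)$, where $\pi_1\geq\hp_1$ by~\eqref{two} and
$1-\F\geq1-\hF>0$. Thus $\WP=\hWP$ forces $\pi_0=\hp_0$, and $\ka=\hk$.

Under the throughput constraint, uniqueness can fail. Since $\WP$ is
continuous and strictly decreasing in $\kappa_T$, for $T\geq2$ and small
$\sigma>0$ some policy $[1,0,\ldots,0,\kappa_T]$ with $\kappa_T>0$ has
$\WP=w$. This policy is optimal but is not of the form~\eqref{thr}. The
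condition $\rho^*<1$ therefore cannot be dropped from the uniqueness claim.

Finally, \eqref{gap} holds for any pair of policies satisfying the hypotheses
of Theorem~\ref{cmp}. For $\rho<\rho^*<1$, the exchange
theorems~\cite[Theorems~3 and~4]{lmz} are the special case of two policies
with equal $\WP$ that differ in two states.

\section{The General Case}
\label{gen}

We now allow $\nu^*\geq\nu$. Assume $c>0$ and, following~\cite{lmz}, define
$\lambda\in(0,1]$ by $c=(1-\rho)\lambda$. It is observed numerically
in~\cite{lmz} that a large $\lambda_S$ can move the secondary transmissions
to the last attempts. The next theorem, proved in Appendix~\ref{appgen},
locates the change.

\begin{theorem}
\label{general}
(i) If $\lambda+\lambda_S\leq1$, the policy described in
Theorem~\ref{struct} is optimal, under either constraint. It is the unique
optimal policy if $\lambda+\lambda_S<1$.

(ii) If $\lambda+\lambda_S>1$, then under the throughput constraint every
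optimal policy has the form
\begin{equation}
[1,\ \zero_{N-1},\ \kappa_N,\ \one_{T-N}],\qquad 1\leq N\leq T.\label{rev}
\end{equation}
\end{theorem}

The boundary $\lambda+\lambda_S=1$ does not depend on $\alpha$, on $T$ or on
the tolerated loss. In case (ii), the constraint need not be active.

\section{Numerical Example}
\label{num}

Take $T=2$, $\alpha=1/2$, $\rho=1/4$ and $\rho^*=3/4$, so that $c=1/2$ and
$\lambda=2/3$. The policies $\hk=[1,9/22,0]$ and $\ka=[1,0,1]$ have
steady-state distributions $(11,11,5)/27$ and $(12,12,3)/27$. Both give the
primary source a throughput of $13/36$.

For $\lambda_S=0$, the secondary throughputs are $31/54$ and $30/54$, and
both sides of~\eqref{gap} equal $1/108$. For general $\lambda_S$, they are
$11/27+(1-\lambda_S)/6$ and $4/9+(1-\lambda_S)/9$. These values cross at
$\lambda_S=1/3=1-\lambda$, in agreement with Theorem~\ref{general}.

\section{Conclusions}
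\label{concl}

The optimality of early interference, discovered in~\cite{lmz}, follows from
one linear identity and one comparison of steady-state distributions. The
identity reduces the problem to minimizing the idle probability of the
primary source, and the comparison shows that a threshold policy does so.
Interference at the secondary receiver changes only the coefficients of the
identity, and the structure reverses under the throughput constraint when the
coefficient of the idle probability changes sign.

\appendices

\section{Proof of Theorem~\ref{id}}
\label{appid}

\begin{proof}
Substituting $\rho_\theta=\rho+c\kappa_\theta$ in~\eqref{wp} gives
\begin{equation}
\WP=(1-\rho)(1-\pi_0)-c\sum_{\theta=1}^T\kappa_\theta\pi_\theta.\label{raw}
\end{equation}
By~\eqref{wsec}, the sum equals $\WS-\pi_0$. Since $1-\rho-c=1-\rho^*$, this
is~\eqref{ident}.
\end{proof}

\section{Proof of Theorem~\ref{cmp}}
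\label{appcmp}

\begin{proof}
Let $r_\theta=\pi_\theta/\hp_\theta$ for $0\leq\theta\leq T+1$.
By~\eqref{bal}, $r_0=r_1$ and
$r_{\theta+1}/r_\theta=\rho_\theta/\widehat\rho_\theta$ for
$1\leq\theta\leq T$. Hence~\eqref{prec} gives
\begin{equation}
r_0=r_1\geq\cdots\geq r_N,\qquad r_{N+1}\leq\cdots\leq r_{T+1}.
\label{valley}
\end{equation}
Suppose that $\pi_0\leq\hp_0$, \emph{i.e.}, $r_1\leq1$. Since
\begin{equation}
\pi_{T+1}=\pi_1-\WP=\pi_1\F,\label{end}
\end{equation}
either hypothesis yields $r_{T+1}\leq1$. By~\eqref{valley},
$\pi_\theta\leq\hp_\theta$ for every $\theta$. Both distributions sum to one,
so $\pi_\theta=\hp_\theta$ for $0\leq\theta\leq T$.

Thus $\pi_0\geq\hp_0$ in all cases, and equality forces the two distributions
to coincide. The inequality $\WP\geq\hWP$ is either assumed or follows from
$\WP=\pi_1(1-\F)$, $\pi_1\geq\hp_1$ and $\F\leq\hF$.

If both parts of~\eqref{two} are equalities, then the distributions coincide
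and, by~\eqref{end}, $\pi_{T+1}=\hp_{T+1}$. Hence
$\rho_\theta=\widehat\rho_\theta$ for $1\leq\theta\leq T$ by~\eqref{bal}, and
$\ka=\hk$ because $c>0$.
\end{proof}

\section{Proof of Theorem~\ref{general}}
\label{appgen}

\begin{proof}
Eliminating the sum between~\eqref{wsec} and~\eqref{raw} gives
\begin{equation}
\lambda\WS=(1-\lambda_S)\Big(1-\frac{\WP}{1-\rho}\Big)
-(1-\lambda-\lambda_S)\pi_0.\label{ident2}
\end{equation}

(i) Let $\hk$ be the policy of Theorem~\ref{struct}. Every admissible $\ka$
satisfies the hypotheses of Theorem~\ref{cmp}; when $\hk=\one$, this is
because $\F\leq\hF$ for every policy. The coefficients of $\WP$ and $\pi_0$
in~\eqref{ident2} are nonpositive, so $\WS\leq\hWS$. If
$\lambda+\lambda_S<1$, both are negative, and equality forces $\ka=\hk$.

(ii) An optimal policy exists by compactness; let $\ka$ be any such policy.
With $N=T$ in~\eqref{prec}, $\one$ precedes $\ka$ and $\ka$ precedes $\ws$.
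Since $\F(\ws)\leq\F(\ka)\leq\F(\one)$, Theorem~\ref{cmp} gives
$\WP(\one)\leq\WP(\ka)\leq\WP(\ws)$.

Starting from $\ws$, raise the last entry from $0$ to $1$, then the one
before it, and so on. By continuity, this path contains a policy $\ka'$ of
the form~\eqref{rev} with $\WP(\ka')=\WP(\ka)$. This policy is admissible,
and $\ka$ precedes it. If $\ka'\neq\ka$, Theorem~\ref{cmp} gives
$\pi_0(\ka')>\pi_0(\ka)$. The coefficient of $\pi_0$ in~\eqref{ident2} is now
positive, so $\WS(\ka')>\WS(\ka)$, a contradiction.
\end{proof}

\section{History-Dependent Policies}
\label{apphist}

We recall the usual reduction to stationary policies~\cite{ross,altman}. For
a general causal policy, the time averages need not converge, so we measure
costs by upper limits. That is, each throughput is the lower limit of its
expected time average, and $\F$ is the upper limit of the ratio between the
expected numbers of discarded and started packets.

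Let $z_n(\theta,u)$ be the expected fraction of the first $n$ slots in which
the state is $\theta$ and the action is $u$, where $u=1$ denotes transmission
and $u=0$ silence. Choose a subsequence along which $z_n$ converges to some
$z$. Set $\pi_\theta=z(\theta,0)+z(\theta,1)$, and choose
$\kappa_\theta\in[0,1]$ with $\kappa_\theta\pi_\theta=z(\theta,1)$.

Averaging the one-step transition law over $n$ slots shows that $z_n$
satisfies the balance equation of each state up to an error of at most $1/n$.
Hence $\pi$ is the steady-state distribution of the stationary policy $\ka$,
and in particular $\pi_1>0$. Along the subsequence, the three metrics
converge to $\WP(\ka)$, $\WS(\ka)$ and $\F(\ka)$. Therefore $\ka$ is at least
as good as the original policy in all three.

\end{document}
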